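# Regular spherical gravitational waves in massive gravity with a Minkowski reference metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Huang obtained spherical vacuum waves in dRGT massive gravity from a degenerate reference metric adapted to the wave. We prove that such waves exist with the Minkowski reference metric. Take any couplings with a flat vacuum and graviton mass $m>0$, any frequency $\omega>m$, and any analytic periodic wave form of zero mean and small amplitude. Then the full vacuum equations have a time-periodic, spherically symmetric solution that is smooth on all of $\mathbb R^4$ and approaches flat space like $1/r$. It differs from the Fierz–Pauli standing wave only at second order in the amplitude, uniformly in space and time. For special couplings we also give a closed-form outgoing wave of arbitrary profile, with a fixed non-degenerate reference metric.

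## I. Introduction

Spherical symmetry separates massless from massive gravitons sharply. In general relativity, Birkhoff's theorem excludes spherical waves in vacuum. The Fierz–Pauli field [1], which obeys

$$(\Box-m^2)h_{\mu\nu}=0,\qquad \partial^\mu h_{\mu\nu}=0,\qquad h^\mu{}_\mu=0, \tag{1}$$

has many of them. Let $\omega>m$, and let $\chi(t)=\sum_{n\ne0}\chi_ne^{in\omega t}$ be a real wave form. The regular standing wave with this wave form has

$$h_{tt}=-2\sum_{n\neq0}\chi_ne^{in\omega t}\,\frac{\sin k_nr}{k_nr},\qquad k_n=\sqrt{n^2\omega^2-m^2}. \tag{2}$$

Its other components are fixed by (1), spherical symmetry and regularity. The question is whether this wave survives in the non-linear ghost-free theory of de Rham, Gabadadze and Tolley (dRGT) [2].

Zhang and Huang [3] raised this question and showed that the Vaidya metric solves the dRGT vacuum equations for a particular choice of couplings. Their reference metric has rank at most one and is built from the wave itself. In the spherical case it vanishes, and the square root entering the potential is a nilpotent root of the zero matrix. The solution is singular at $r=0$. It cannot be transferred to a flat reference metric in Kerr–Schild form, since vacuum Kerr–Schild waves are then non-expanding [4].

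Other time-dependent solutions are known. On the self-accelerating branch the physical metric is Einstein [5]. The spherical bimetric solutions of Kocic et al. [6] need the partially massless couplings and are not asymptotically flat. The oscillating solutions of Mourad and Steer [7] are homogeneous or plane-fronted. Massive graviton geons [8] are constructed in a non-relativistic approximation. Spherical dynamics and the Cauchy problem are studied in [9]. None of these works gives a non-linear counterpart of (2). The closest result of that kind concerns the semilinear cubic Klein–Gordon equation, for which Scheider [10] constructed periodic radial solutions with $1/r$ tails.

We shall prove that (2) has a non-linear counterpart for all couplings. Unlike the cubic equation, gravity has quadratic interactions, which are not integrable along a $1/r$ tail and which modify the principal part. Our reduction is a spherical version of the covariant constraint analysis of [11]. We then use $r$ as the evolution variable [12], with a majorant argument of Fuchsian type at the centre [13], Shatah's normal form [14], and a shooting argument of Ważewski type.

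## II. Spherical field equations in dRGT massive gravity

The action is

$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\Big[\mathcal R-2\sum_{n=0}^3\beta_ne_n(\mathcal K)\Big],\qquad \mathcal K=\sqrt{g^{-1}f},$$

where $e_n$ are the elementary symmetric polynomials and $\mathcal K$ is the principal root. The vacuum equation is

$$G^\mu{}_\nu+\mathcal V^\mu{}_\nu=0,\qquad \mathcal V=\sum_{n=0}^3\beta_n\sum_{k=0}^n(-1)^{n+k}e_k(\mathcal K)\,\mathcal K^{n-k}. \tag{3}$$

Until Sec. IV we take $f=\eta$. We assume only that $g=\eta$ is a solution and that the graviton is massive:

$$\beta_0+3\beta_1+3\beta_2+\beta_3=0,\qquad m^2=\beta_1+2\beta_2+\beta_3>0. \tag{4}$$

The linearization of (3) is then equivalent to (1).

**Theorem.** *Assume (4). Let $\omega>m$, and let $\chi\neq0$ be a real-analytic function with period $2\pi/\omega$ and mean zero. For every sufficiently small $\varepsilon>0$, Eq. (3) has a smooth Lorentzian solution $g$ on $\mathbb R^4$ with the following properties.*

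1. *It is invariant under rotations and under $t\to t+2\pi/\omega$. At the centre, $\sqrt{-g_{tt}}=1+\varepsilon\chi(t)+\sigma$, with a constant $\sigma=O(\varepsilon^2)$.*
2. *With $h$ the wave (2) and $C$ independent of $\varepsilon$, the Cartesian components satisfy*
$$|g_{\mu\nu}-\eta_{\mu\nu}-\varepsilon h_{\mu\nu}|\le \frac{C\varepsilon^2}{1+r}.$$
*The curvature is $O(\varepsilon/(1+r))$.*
3. *There are constants $\gamma_n^\pm$ such that, as $r\to\infty$,*
$$\sqrt{-g_{tt}}=1+\frac1r\sum_{n\ne0}e^{in\omega t}\big(\gamma_n^+e^{ik_nr}+\gamma_n^-e^{-ik_nr}\big)+O(r^{-7/4}).$$
4. *It is not an Einstein metric, and it has no timelike Killing field.*

**The ansatz.** We write $f=-dt^2+dr^2+r^2d\Omega^2$ and

$$g=-(\theta^0)^2+(\theta^1)^2+R^2d\Omega^2,\qquad \theta^0=a\,dt+b\,dr,\quad \theta^1=-b\,dt+c\,dr. \tag{5}$$

Near flat space, $\mathcal K$ equals $r/R$ on the spheres, and its $(t,r)$ block $\mathcal K_2$ is the inverse of $\begin{pmatrix}a&b\\-b&c\end{pmatrix}$. Define

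$$A_k=\beta_kR^2+2\beta_{k+1}Rr+\beta_{k+2}r^2,\qquad B_k=\beta_kR+\beta_{k+1}r,\qquad \Delta=ac+b^2,\qquad \tau=a+c.$$

With $i,j$ running over the $(t,r)$ plane, the potential terms are

$$R^2\mathcal V_{ij}=(A_0+A_1\operatorname{tr}\mathcal K_2)g_{ij}-A_1\mathcal K_{ij},\qquad R\,\mathcal V^\theta{}_\theta=B_0+B_1\operatorname{tr}\mathcal K_2+B_2\det\mathcal K_2. \tag{6}$$

Let $\Gamma$ be the connection form of that plane, with $d\Gamma=\kappa\,\theta^0\wedge\theta^1$. The Einstein tensor is

$$G_{ij}=-\frac{2\nabla_i\nabla_jR}{R}+\Big[\frac{2\Box R}{R}+\frac{(\nabla R)^2-1}{R^2}\Big]g_{ij},\qquad G^\theta{}_\theta=\frac{\Box R}{R}-\kappa .$$

Let $p_0,p_1$ be the frame components of $dR$, and put

$$\Phi=\frac{1+p_0^2-p_1^2-A_0}{2R},\qquad \Psi=\frac{A_1}{2R},\qquad \Theta=(2\Phi+B_0)\Delta+(B_1-\Psi)\tau+B_2,$$

$$X^0=\Phi\theta^0-\Psi dt,\qquad X^1=\Phi\theta^1-\Psi dr.$$

The $ij$ components of (3) read $\nabla_i\nabla_jR=\Phi g_{ij}-\Psi\mathcal K_{ij}$. We identify a two-form with its coefficient of $dt\wedge dr$. Then (3) is equivalent to

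$$d\theta^0=-\Gamma\wedge\theta^1,\qquad d\theta^1=-\Gamma\wedge\theta^0, \tag{7}$$

$$dR=p_0\theta^0+p_1\theta^1,\qquad dp_0=p_1\Gamma-X^0,\qquad dp_1=p_0\Gamma+X^1, \tag{8}$$

$$R\,d\Gamma=\Theta. \tag{9}$$

**Integrability.** We write $\equiv$ for equality after $d\theta^i$, $dR$ and $dp_i$ have been replaced using (7) and (8). Set

$$q_0=p_0,\quad q_1=p_1-1,\quad q=q_0dt+q_1dr,\quad \hat q=q_0\theta^0+q_1\theta^1,\quad \nu=q+dr,$$

$$E^0=B_1\theta^0+B_2dt,\qquad E^1=B_1\theta^1+B_2dr.$$

Direct differentiation gives

$$R\,d\Phi\equiv-(2\Phi+B_0)dR+\Psi\nu-B_1dr,\qquad R\,d\Psi\equiv(B_1-\Psi)dR+B_2dr.$$

We also have $dR\wedge\theta^0\equiv-p_1\Delta$, $\;dR\wedge dt+\nu\wedge\theta^0\equiv-p_1\tau$ and $\nu\wedge dt=-p_1$. The same three relations hold with $(\theta^0,dt,-p_1)$ replaced by $(\theta^1,dr,p_0)$. Hence

$$\begin{aligned}R\,(dX^0+\Gamma\wedge X^1)&\equiv p_1\Theta+q\wedge E^0-\tfrac12A_1\Gamma\wedge dr,\\ R\,(dX^1+\Gamma\wedge X^0)&\equiv-p_0\Theta+q\wedge E^1-\tfrac12A_1\Gamma\wedge dt.\end{aligned} \tag{10}$$

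From now on we define $\Gamma=\Gamma_0dt+\Gamma_1dr$ by

$$A_1\Gamma=-2(q_1E^0+q_0E^1). \tag{11}$$

This is the vector constraint. It cancels the last two terms in each line of (10).

We differentiate (11), using $dA_1\equiv2E^1+2B_1\hat q$ and $dB_k\equiv\beta_k(\theta^1+\hat q)+\beta_{k+1}dr$. The terms in $\Gamma\wedge E^1$ cancel, and we obtain $\Psi(\Theta-R\,d\Gamma)\equiv\Sigma$, where

$$\begin{aligned}\Sigma={}&\Psi\Theta-2B_1\Phi\Delta-(B_2\Phi-B_1\Psi)\tau+2B_2\Psi-q_1(\beta_1\Delta+\beta_2\tau+\beta_3)\\&+\beta_1(q_0^2-q_1^2)\Delta+\beta_2\,\hat q\wedge(q_1dt+q_0dr)+\Gamma\wedge(B_2q-B_1\hat q).\end{aligned} \tag{12}$$

The scalar constraint is $\Sigma=0$. When it holds, (7) and (8) imply (9).

Moreover, the exterior derivatives of the right sides of (8) are then $\equiv0$. For the first, this follows from $X^0\wedge\theta^0=X^1\wedge\theta^1$. For the other two, (10) gives $p_1(d\Gamma-\Theta/R)$ and $p_0(d\Gamma-\Theta/R)$.

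**Evolution in the radius.** Put $R=r\lambda$, $q_i=r\pi_i$, $\varphi=\Phi/r$, $\psi=\Psi/r$ and $Y=(\lambda,\pi_0,\pi_1)$. Our unknown is

$$W=(\alpha,b,z,\pi_0,\pi_1),\qquad \alpha=a-1,\quad z=\lambda-1,$$

and flat space is $W=0$, $c=1$. Near flat space, $\Gamma_i$, $\psi$ and $\varphi+\pi_1/(r\lambda)$ are analytic in $(W,c)$ and independent of $r$. The same is true of $\Sigma/r^2$, apart from the single term

$$-\beta_3\,\frac{\pi_1}{r}\Big(\frac{\Delta}{\lambda^2}-\frac\tau\lambda+1\Big),$$

which is cubic in the deviation from flat space.

At flat space, $\varphi=\psi=m^2/2$ and $B_1+B_2=-(B_0+B_1)=m^2r$. These values give $\partial_a\Sigma=\partial_c\Sigma=-\frac34m^4r^2$. Along $a=c=\lambda$, $b=\pi_i=0$, one finds $\Sigma=A_1(A_0+A_1/\lambda)/r^2$, whose $\lambda$-derivative at $\lambda=1$ is $-3m^4r^2$. Therefore

$$\Sigma/r^2=-\tfrac34m^4\,(\alpha+c-1+2z)+\text{higher order}.$$

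By the implicit function theorem, $\Sigma=0$ determines $c$ as an analytic function of $W$ and $\pi_1/r$:

$$c=1-\alpha-2z+\text{higher order}. \tag{13}$$

We always substitute this function for $c$.

Equations (8) take the form $dY=\mathcal T\,dt+\mathcal P\,dr$, with

$$\mathcal T=\begin{pmatrix}\pi_0a-\pi_1b-b/r\\ \psi-\varphi a+(\pi_1+1/r)\Gamma_0\\ -\varphi b+\pi_0\Gamma_0\end{pmatrix},\qquad \mathcal P=\begin{pmatrix}\pi_0b+\pi_1c+(c-\lambda)/r\\ -\varphi b+(\pi_1+1/r)\Gamma_1-\pi_0/r\\ \varphi c-\psi+\pi_0\Gamma_1-\pi_1/r\end{pmatrix}.$$

Together with (7), they split into the evolution system

$$a_r=b_t+\Gamma_0c+\Gamma_1b,\qquad b_r=-c_t-\Gamma_0b+\Gamma_1a,\qquad Y_r=\mathcal P, \tag{14}$$

and the constraints $Z:=Y_t-\mathcal T=0$. A solution of (14) with $Z=0$ solves (3).

The constraints propagate. For a solution of (14) we have $dY=\mathcal Tdt+\mathcal Pdr+Zdt$. The form $\mathcal Tdt+\mathcal Pdr$ is linear in $\theta^0,\theta^1,dt,dr$, with coefficients depending only on $(Y,r)$, and its exterior derivative is $\equiv0$. Applying $d$ therefore leaves only the terms containing $Z$:

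$$Z_r=(\partial_Y\mathcal P)\,Z. \tag{15}$$

Here $\partial_Y$ is taken at fixed $a,b,c$.

## III. Standing spherical waves from the centre to infinity

All functions in this section are $2\pi/\omega$-periodic in $t$. We prescribe

$$a(t,0)=1+\varepsilon\chi(t)+\sigma,$$

and choose the constant $\sigma$ at the end.

**The centre.** Put $\rho=\pi_1/r$ and $V=(a,b,\lambda,\pi_0,\rho)$. Multiplying (14) by $r$ gives

$$rV_r=D(V)+r\mathcal F(r,V,V_t),$$

with $D$ and $\mathcal F$ analytic near flat space. Here

$$D=\big(0,\;0,\;c-\lambda,\;\Gamma_1-\pi_0,\;\varphi c-\psi+\pi_0\Gamma_1-2\rho\big)\big|_{r=0}.$$

To first order, $\Gamma_0=-2\pi_1$, $\Gamma_1=-2\pi_0$ and $\psi-\varphi=-m^2z+\rho$. The last three components of $D$ thus have linear parts

$$-\alpha-3z,\qquad -3\pi_0,\qquad -\tfrac12m^2\alpha-3\rho.$$

So $D(V_0)=0$ has a unique solution $V_0(t;\varepsilon,\sigma)$ near flat space with the prescribed $a$ and with $b=0$. It is analytic. The matrix $D'=D'(V_0)$ has eigenvalues near $0$ and $-3$. Hence $(j-D')^{-1}=O(1/j)$ for integers $j\ge1$, uniformly for $t$ in a complex strip and for small complex $\varepsilon,\sigma$.

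Write $V=V_0+r(V_1+V_*)$, where $V_1=(1-D')^{-1}\mathcal F(0,V_0,\partial_tV_0)$. Then

$$r\partial_rV_*+(1-D')V_*=r\,\mathcal G(r,t,\varepsilon,\sigma,V_*,\partial_tV_*),$$

with $\mathcal G$ analytic. The coefficient of $r^j$ in $V_*$, for $j\geq1$, is $(j+1-D')^{-1}$ times the coefficient of $r^{j-1}$ in $\mathcal G$. This determines a unique power series.

Expand about any $(t,\varepsilon,\sigma)=(t_0,0,0)$. By Cauchy's estimates, the matrices $j(j+1-D')^{-1}$ have a common majorant $\mathcal M$. Let $\tilde{\mathcal G}$ be a majorant of $\mathcal G$. By induction on $j$, the series is majorized by the solution of $\partial_r\tilde V=\mathcal M\tilde{\mathcal G}$ with $\tilde V|_{r=0}=0$. That solution converges by the Cauchy–Kovalevskaya theorem. Since the $t$-circle is compact, $V$ is analytic in $(t,r,\varepsilon,\sigma)$ for $|r|<2r_0$ and small $\varepsilon,\sigma$, with some fixed $r_0>0$. It is flat when $\varepsilon=\sigma=0$.

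The system is invariant under $(r,b,\pi_1)\to(-r,-b,-\pi_1)$. By uniqueness, $a,c,\lambda,\pi_0$ are even in $r$, while $b,\pi_1,\Gamma_0$ are odd. Also $c=\lambda$ at $r=0$. It follows that

$$g=-(a^2-b^2)dt^2-2b(a+c)\,dt\,dr+(c^2-b^2-\lambda^2)dr^2+\lambda^2d\mathbf x^2$$

is analytic in Cartesian coordinates.

The functions $Z$ and $r\,\partial_Y\mathcal P$ are also analytic at $r=0$, where the latter is close to $\operatorname{diag}(-1,-3,-2)$. By (15), a lowest non-zero term $Z_jr^j$ would make $j\ge0$ an eigenvalue of this matrix. Hence $Z=0$.

**The wave equation.** For $r\ge r_0$, the system (14) has the form $W_r=\mathcal AW_t+\mathcal B$. The three rows of $\mathcal A$ belonging to $Y$ vanish. By (13), for small $W$ the matrix $\mathcal A$ has a semisimple triple eigenvalue $0$ and two simple real eigenvalues near $\pm1$. It therefore has a smooth symmetrizer.

We use the standard local theory of such systems on the circle [15]. Smooth data give a unique smooth local solution, which depends continuously on the data. It continues as long as its $C^1$ norm stays bounded and its values stay in a compact part of the domain of the coefficients. By (15), $Z$ remains zero.

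Let $Q$ denote any function of $W$ and $1/r$ that is analytic near $W=0$ for $0\le1/r\le1/r_0$ and vanishes to second order at $W=0$. Let $Q_1$ denote such a function that may also depend polynomially on $W_t$, and vanishes to second order at $W=W_t=0$. The first equation of (14) and the constraints give

$$\begin{aligned}b_t-2\pi_1&=\alpha_r+Q,& \pi_{1,t}+\tfrac12m^2b&=Q,\\ z_t-\pi_0&=-b/r+Q,& \pi_{0,t}+m^2z&=-\tfrac12m^2\alpha-\pi_1/r+Q.\end{aligned} \tag{16}$$

Using the constraints to remove $Y_t$ from $c_t$, we also have

$$b_r=-c_\alpha\alpha_t-c_bb_t-2b/r+Q,\qquad \pi_{1,r}=-\tfrac12m^2\alpha-2\pi_1/r+Q.$$

Differentiate the first equation of (16) in $r$. Eliminate $b_{rt}$ and $\pi_{1,r}$ with the last two equations, $b_{tt}$ with the $t$-derivative of that first equation, and $W_r$ inside $\partial_rQ$ with (14). The result is

$$\alpha_{rr}+c_b\alpha_{tr}+c_\alpha\alpha_{tt}=m^2\alpha-2\alpha_r/r+Q_1.$$

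Thus $u=r\alpha$ obeys

$$u_{rr}-u_{tt}-m^2u=F:=\mu_1u_{tt}+\mu_2u_{tr}+rQ_1, \tag{17}$$

where $\mu_1=-1-c_\alpha$ and $\mu_2=-c_b$ vanish at $W=0$.

The terms of first order in $(\varepsilon,\sigma)$ solve (17) with $F=0$. Restricting to $|\sigma|\le\varepsilon^{3/2}$, we therefore have

$$u=\varepsilon u^{\rm lin}+\sigma\,\frac{\sinh mr}{m}+O(\varepsilon^2),\qquad u^{\rm lin}=\sum_{n\ne0}\chi_ne^{in\omega t}\frac{\sin k_nr}{k_n}, \tag{18}$$

on $0\le r\le r_0$, in every $C^k$ norm.

**Basic estimates.** Let $\|\cdot\|_s$ be the $H^s$ norm in $t$ at fixed $r$, and set

$$N_s=\|u\|_{s+1}+\|u_r\|_s,\qquad s\le6.$$

We use the usual Moser estimates for products, compositions and commutators [15]. For now, assume $N_2\le1$ and $\|W\|_\infty\le\delta$, with $\delta$ a small fixed number.

Each line of (16) has on its left a $2\times2$ operator with constant coefficients. On $e^{in\omega t}$ its determinant is $m^2-n^2\omega^2$, which is non-zero for every integer $n$. Its inverse maps $H^s$ to $H^{s+1}$. We solve the first line for $(b,\pi_1)$ and then the second for $(z,\pi_0)$, absorbing $\|Q\|_s\le C\|W\|_\infty\|W\|_s$. This gives

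$$r\|W\|_{s+1}\le CN_s,\qquad \|rW-L(u,u_r)\|_{s+1}\le CN_s/r. \tag{19}$$

Here $L$ is a Fourier multiplier independent of $r$, with $\|L(u,u_r)\|_{s+1}\le CN_s$. Consequently,

$$\|F\|_s\le CN_2N_{s+1}/r\qquad(s\le5). \tag{20}$$

Split $u=\bar u(r)+v$, where the bar denotes the time average. The combinations $\xi_\pm=\bar u'\pm m\bar u$ satisfy

$$\xi_\pm'=\pm m\xi_\pm+\bar F,\qquad |\bar F|\le CN_2^2/r. \tag{21}$$

For the oscillating part, put $y=\partial_t^6u$ and

$$\mathcal E=\int\big[y_r^2+(1+\mu_1)y_t^2-m^2y^2\big]dt.$$

Since $y$ has mean zero, $\omega>m$ and $\delta$ is small, $\mathcal E$ is comparable to $\|v\|_7^2+\|v_r\|_6^2$.

Apply $\partial_t^6$ to (17), multiply by $2y_r$ and integrate. The terms of highest order leave

$$\int\big(\mu_{1,r}y_t^2-2\mu_{1,t}y_ty_r-\mu_{2,t}y_r^2\big)dt.$$

By (14) and (19), the first derivatives of $\mu_i$ are bounded by $CN_2/r$. The commutators and $\partial_t^6(rQ_1)$ are bounded in $L^2$ by $CN_2N_6/r$. Hence

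$$|\mathcal E'|\le CN_2N_6^2/r. \tag{22}$$

**The bootstrap.** Let $M_1,M_2$ be constants to be fixed. Below, $C$ is independent of them, while $O(\cdot)$ may depend on them. Suppose that on $[r_0,r_*]$

$$\|W\|_\infty\le\delta,\qquad N_2\le M_1\varepsilon,\qquad N_6\le M_1\varepsilon\,(r/r_0)^{1/8}, \tag{23}$$

$$r|\xi_+|\le M_2\varepsilon^2. \tag{24}$$

By (18), $N_6(r_0)\le C\varepsilon$. We show that, for $M_1$ large and $\varepsilon$ small, the three bounds (23) improve by a factor of two.

Equation (18) gives $\xi_\pm(r_0)=\sigma e^{\pm mr_0}+O(\varepsilon^2)$. So (24) forces $\sigma=O(\varepsilon^2)$ and $\xi_-(r_0)=O(\varepsilon^2)$. Integrating (21) for $\xi_-$ yields

$$|\bar u|+|\bar u'|=O(\varepsilon^2/r). \tag{25}$$

Integrating (22) yields $\mathcal E\le C\varepsilon^2+O(\varepsilon^3)(r/r_0)^{1/4}$. Together with (25), this improves the bound on $N_6$. The bound on $\|W\|_\infty$ improves by (19).

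For $N_2$ we must use the oscillation of the quadratic terms. Write $v=\sum_{n\ne0}v_n(r)e^{in\omega t}$ and define

$$w_n^\pm=e^{\mp ik_nr}(v_n'\pm ik_nv_n),\qquad |w|_s=\sum_{n\neq 0,\,\pm}|n|^s|w_n^\pm|.$$

Then $(w_n^\pm)'=e^{\mp ik_nr}F_n$. By the Cauchy–Schwarz inequality and (20),

$$\|v\|_3+\|v_r\|_2\le C|w|_2,\qquad |w|_4\le CN_6,\qquad |w'|_4\le CN_2N_6/r. \tag{26}$$

In $F$, keep only the quadratic terms and evaluate their coefficients at $1/r=0$. Then replace $u$ by $v$ and $rW$ by $L(v,v_r)$. Call the result $F^{(2)}/r$. By (19), (23) and (25),

$$\|F-F^{(2)}/r\|_3\le \frac{CN_6}{r}\Big(\frac{N_6}{r}+|\bar u|+|\bar u'|\Big)=O(\varepsilon^2r^{-7/4}). \tag{27}$$

The Fourier coefficients of $F^{(2)}$ have the form

$$F^{(2)}_n=\sum_{j+l=n}\ \sum_{\pm,\pm'}K^{\pm\pm'}_{jl}\,w_j^\pm w_l^{\pm'}e^{i(\pm k_j\pm'k_l)r},\qquad |K^{\pm\pm'}_{jl}|\le C|j||l|,$$

with $j,l\neq0$ and constant $K^{\pm\pm'}_{jl}$. In the equation for $w_n^\pm$, each term therefore carries a phase $e^{i\vartheta r}$, where $\vartheta$ is a signed sum of $k_j$, $k_l$ and $k_n$.

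None of these phases is stationary. The numbers $|j|,|l|,|n|$ are, in some order, $n_1\le n_2$ and $n_1+n_2$. The difference $n\omega-k_n=m^2/(n\omega+k_n)$ is positive and decreasing for $n\ge1$. Hence

$$|\vartheta|\ge k_{n_1+n_2}-k_{n_1}-k_{n_2}\ge n_1\omega-k_{n_1}\ge\frac{m^2}{2\omega|j|}. \tag{28}$$

We integrate each term $r^{-1}e^{i\vartheta r}w_jw_l$ by parts in $r$, and sum with the weight $|n|^2\le4|j|^2|l|^2$. For $r_0\le r_1\le r_2\le r_*$, the contribution of $F^{(2)}/r$ to $|w(r_2)-w(r_1)|_2$ is at most

$$C\sup_{[r_1,r_2]}\frac{|w|_4^2}{r}+C\int_{r_1}^{r_2}\Big(\frac{|w|_4|w'|_4}{r}+\frac{|w|_4^2}{r^2}\Big)dr.$$

Combining this with (23), (26) and (27) gives

$$|w(r_2)-w(r_1)|_2=O(\varepsilon^2r_1^{-3/4}). \tag{29}$$

Taking $r_1=r_0$, we get $N_2\le C\varepsilon+O(\varepsilon^2)$. This improves the remaining bound.

Fix $M_1$ accordingly. By (19) and the continuation criterion, the solution exists and obeys (23) for as long as (24) holds.

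**The choice of $\sigma$.** By (21) and (23),

$$(r\xi_+)'=(m+1/r)\,r\xi_++r\bar F,\qquad |r\bar F|\le CM_1^2\varepsilon^2.$$

Fix $M_2>CM_1^2/m$, and then take $\varepsilon$ small. Whenever $r\xi_+$ reaches the boundary of the strip (24), it crosses that boundary transversally and outwards.

Let $I_+$ be the set of $\sigma\in[-\varepsilon^{3/2},\varepsilon^{3/2}]$ for which $r\xi_+$ starts on or above the upper boundary, or leaves the strip through it. Define $I_-$ in the same way with the lower boundary. These sets are disjoint. They are relatively open, by transversality and continuous dependence. They contain the two endpoints, because $\xi_+(r_0)=\sigma e^{mr_0}+O(\varepsilon^2)$.

An interval is connected, so some $\sigma$ belongs to neither set. For this $\sigma$, the solution exists for all $r\ge0$ and satisfies (23)–(25) and (29) for all $r\ge r_0$. This proves existence and property 1.

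**Properties of the wave.** The amplitudes $w$ of $u^{\rm lin}$ are constant. So (18), (25) and (29) show that the $N_2$ norm of $u-\varepsilon u^{\rm lin}$ is $O(\varepsilon^2)$ for all $r\ge r_0$.

Let $W^{\rm lin}$ be the linear solution belonging to (2). We subtract the linear version of (16) and invert as in (19). Since $\|Q\|_2=O(\varepsilon^2/r^2)$, we find

$$r\|W-\varepsilon W^{\rm lin}\|_3=O(\varepsilon^2).$$

With (13), and with analyticity for $r\le r_0$, this is the metric bound in property 2.

The orthonormal components of the curvature are

$$\frac{\Theta}{R\Delta},\qquad \frac{\Phi g_{ij}-\Psi\mathcal K_{ij}}{R},\qquad \frac{1+p_0^2-p_1^2}{R^2}.$$

They are analytic in $(W,1/r)$ and vanish at $W=0$. They are therefore $O(\varepsilon/r)$ for $r\ge r_0$, and analyticity gives $O(\varepsilon)$ for $r\le r_0$.

By (29), $w(r)$ converges at the rate $r^{-3/4}$ as $r\to\infty$. Since $\sqrt{-g_{tt}}=1+u/r+O(r^{-2})$, property 3 follows.

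Finally, (3) gives $G^\mu{}_\nu=-\frac12m^2\varepsilon h^\mu{}_\nu+O(\varepsilon^2)$. At the centre, the Ricci tensor is thus

$$\mathcal R^\mu{}_\nu=-m^2\varepsilon\chi(t)\operatorname{diag}\big(1,-\tfrac13,-\tfrac13,-\tfrac13\big)+O(\varepsilon^2).$$

So $g$ is not Einstein, and the invariant $\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}=\frac43m^4\varepsilon^2\chi^2+O(\varepsilon^3)$ varies along the central world line.

Suppose there were a timelike Killing field. Its average over rotations would be a timelike Killing field tangent to that world line. The invariant would then be constant along the line, which is a contradiction. This proves property 4 and the theorem. $\square$

The graviton mass enters the estimates twice. In (28) it removes all three-wave resonances. In (21) it screens the time-averaged self-interaction of the wave, so that no growing static potential builds up.

## IV. Outgoing waves in closed form

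For special couplings, a Vaidya-type wave like that of [3] can be written down with a fixed, non-degenerate reference metric. Take $\beta_2=H^2>0$ and $\beta_0=\beta_1=\beta_3=0$. Let the reference metric be Schwarzschild–de Sitter, with retarded time $T$:

$$f=-\big(1-2M/r-H^2r^2\big)dT^2-2\,dT\,dr+r^2d\Omega^2.$$

Then $g=f$ solves (3), with the partially massless value $m^2=2H^2$.

For any smooth function $U(T)>0$, define

$$R=Ur-U'/H^2,\qquad ds=U\,dT,\qquad 2\mu=2MU+H^2Rr^2.$$

We claim that

$$g=-(1-2\mu/R)\,ds^2-2\,ds\,dR+R^2d\Omega^2 \tag{30}$$

solves (3) wherever $r,R>0$.

Use $(s,R)$ as coordinates, so that $r_R=1/U$. The principal root equals $r/R$ on the spheres, and

$$\mathcal K_{ij}=\frac{g_{ij}}U+n\,\partial_is\,\partial_js,\qquad n=-\frac{MU'}{H^2URr}-r_s.$$

The Einstein tensor of (30) is given by

$$R^2G_{ij}=-2\mu_R\,g_{ij}-2\mu_s\,\partial_is\,\partial_js,\qquad R\,G^\theta{}_\theta=-\mu_{RR}.$$

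Formula (6) still applies, now with $A_0=H^2r^2$ and $A_1=2H^2Rr$. So (3) reduces to

$$2\mu_R=H^2r^2+\frac{2H^2Rr}{U},\qquad \mu_{RR}=\frac{2H^2r}{U}+\frac{H^2R}{U^2},\qquad 2\mu_s=-2H^2Rr\,n.$$

All three follow directly from the definition of $\mu$.

The metric (30) is not Einstein where $U'\ne0$, and its mass parameter $MU(T)$ has arbitrary profile and amplitude. The closest earlier solutions are those of [6]. They assume $R/r$ constant along the rays, which forces the mass parameter to vanish for a non-trivial profile. The shift $U'/H^2$ removes this restriction.

## V. Summary

Spherical vacuum waves in massive gravity need neither a singular reference metric nor a special choice of couplings. With the Minkowski reference metric and any couplings obeying (4), every sufficiently small analytic Fierz–Pauli standing wave of the form (2) is the leading term of an exact time-periodic solution. This solution is smooth everywhere, its curvature decays at spatial infinity, and it is neither Einstein nor stationary. The result holds for every non-zero graviton mass.

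The solutions of the theorem are standing waves of small amplitude, and they are not given in closed form. Like their linear counterparts, they have tails that are not square integrable. We make no claim about their stability. The outgoing waves (30) are explicit and of arbitrary amplitude, but they require special couplings and a Schwarzschild–de Sitter reference metric.
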